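\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,tcolorbox}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\opt}{\textup{OPT}}
\newcommand{\alg}{\textup{ALG}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Weighted Online Fractional Matching with Random Arrivals\\ and Arbitrarily Large Bids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Display Ads (edge-weighted matching with free disposal) and AdWords are the two central weighted models of online bipartite matching. Under adversarial arrivals, the fractional versions of both have optimal competitive ratio $1-1/e$. A random arrival order is known to help when the weights sit on the offline vertices, or when every arrival is negligible compared with the budgets.

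We remove both assumptions. First, we give a $0.674$-competitive algorithm for fractional Display Ads and fractional AdWords with random arrivals, for arbitrary weights, capacities and bids. The algorithm is water-filling with prices that are learned by solving a zero-sum game on the set of arrived vertices. Second, the guarantee survives when an adversary groups the vertices into batches and only the batches are shuffled. This yields an integral algorithm with ratio $0.674-o(1)$ for small bids in that model.
\end{abstract}

\section{Introduction}

Karp, Vazirani, and Vazirani~\cite{KVV} showed that $1-1/e\approx0.632$ is the best competitive ratio for online bipartite matching when an adversary chooses the arrival order. Much subsequent work asks what is gained when the adversary still chooses the graph, but the online vertices arrive in a uniformly random order.

\subparagraph*{Display Ads and AdWords.}
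Let $L$ and $R$ be the offline and online vertices, and let edge $(u,v)$ have weight $w_{uv}$. An arriving vertex $v$ reveals its edges, and a fractional algorithm irrevocably chooses amounts $x_{uv}\ge0$ with $\sum_u x_{uv}\le1$. In Display Ads, vertex $u$ has a capacity $c_u$ and pays for the heaviest $c_u$ units that it receives. In AdWords, it has a budget $B_u$ and pays $\min\{B_u,\sum_v w_{uv}x_{uv}\}$. Water-filling is $(1-1/e)$-competitive for both problems in every arrival order~\cite{MSVV,FKMMP,DHKMY}.

The literature improves on this ratio for random arrivals in two regimes. For unweighted and vertex-weighted graphs, variants of Ranking do better~\cite{KMT,MY,HTWZ,JW,PT}. Their analyses rely on the monotone response of Ranking to the removal of a vertex. For small bids or large capacities, the first arrivals form an accurate sample of the graph, and the ratio tends to $1$~\cite{DH,FHKMS,KRTV14}. Neither argument covers general weights when one arrival can exhaust a budget. The best published ratio that we know for that case is the adversarial $1-1/e$. Our main result improves it.

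\begin{tcolorbox}[frame empty]
\begin{restatable}{theorem}{thmmain}\label{thm:main}
Suppose that a known number of online vertices arrive in uniformly random order. There is a $0.674$-competitive algorithm for fractional Display Ads with arbitrary capacities and for fractional AdWords with arbitrary bids. The same holds for every online capped allocation problem (Definition~\ref{def:model}).
\end{restatable}
\end{tcolorbox}

\subparagraph*{Random Batches.}
Small bids do not make a sample accurate if the traffic is bursty, since all queries relevant to one advertiser may come together. Consider an adversary who partitions $R$ into batches of arbitrary sizes. The batches arrive in random order, and each is revealed as a whole.

Near-optimality is impossible here. Take two advertisers with unit budgets, a batch of total value $1$ that suits both, and a batch of total value $1$ that suits a random one of them. If the flexible batch comes first, the expected revenue is at most $3/2$, so no ratio above $7/8$ is possible. Nevertheless, the random order still helps.

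\begin{tcolorbox}[frame empty]
\begin{restatable}{theorem}{thmbatch}\label{thm:batch}
Suppose that a known number of adversarial batches arrive in uniformly random order. Let $\gamma\le1$ be an upper bound on all $w_{uv}/B_u$ in AdWords, or on all $1/c_u$ in Display Ads. There is a randomized integral algorithm with competitive ratio $0.674\cdot(1-\sqrt\gamma/2)$. This exceeds $1-1/e$ whenever $\gamma\le0.01$.
\end{restatable}
\end{tcolorbox}

\subparagraph*{Our Techniques.}
Water-filling protects each budget against future demand. The appropriate amount of protection depends on the fraction $q$ of that budget which the optimum spends on vertices yet to come. With large bids, a sample need not determine $q$, even approximately.

We therefore do not estimate $q$. Given the \emph{set} of arrived vertices, we let an opponent propose both $q$ and the optimal allocation of that set. We show that copying the proposed allocation is a good reply. A large copied piece may overflow a budget, but a budget that supports a large piece has little room left for future demand. The minimax theorem then gives one policy that is good against all proposals. The random order enters twice: each arrived vertex is equally likely to be the last one, and the first $k$ of $n$ vertices carry a $k/n$ fraction of the optimum in expectation.

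\subparagraph*{Remark.}
We do not determine the optimal ratio, and we give no improvement for indivisible items with large bids. Our algorithm takes exponential time. For vertex-weighted graphs without batches, the ratio of about $0.698$ due to Peng and Tang~\cite{PT} remains better than ours.

\subsection{Related Work}

For unweighted graphs with random arrivals, Karande et al.~\cite{KMT} and Mahdian and Yan~\cite{MY} proved that Ranking is $0.653$- and $0.696$-competitive, respectively. Huang et al.~\cite{HTWZ} were the first to pass $1-1/e$ with vertex weights, and their ratio was later improved~\cite{JW,PT}. The truncated exponential in our prices has the same form as the one in~\cite{HTWZ}. For $K$ batches in adversarial order, Feng and Niazadeh~\cite{FN} obtained the fractional ratio $1-(1-1/K)^K$, which tends to $1-1/e$.

For indivisible items in adversarial order, Fahrbach et al.~\cite{FHTZ} first beat $1/2$ for Display Ads. Recent ratios are $0.6$ for Display Ads~\cite{FH} and $0.530$ for AdWords~\cite{HPYZ}, and the latter problem does not admit $1-1/e$~\cite{PZ}.

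Our proof combines two known ideas. Kesselheim, Radke, T\"onnis, and V\"ocking~\cite{KRTV13,KRTV14} solve an offline problem on the arrived set and use that the current vertex is a uniform member of it. Kesselheim, Molinaro, Patton, and Singla~\cite{KMPS} combine minimax with \emph{posterior matching}, which copies the conditional expectation of the optimum, and recover $1-1/e$ for adversarial arrivals. Conditional expectations of the optimum also guide the algorithms of~\cite{TWW,DFM} for known distributions. Our additions are a game that is symmetric in the arrived vertices, and the inequality that bounds its value.

Three questions remain open:
\begin{itemize}
\item What is the optimal fractional ratio with random arrivals, and do batches lower it?
\item Can $0.674$ be achieved in polynomial time?
\item How much of the gain can be kept for indivisible items with large bids?
\end{itemize}

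\section{Preliminaries}

We work with one model that contains all the problems above. Inequalities between functions are pointwise.

\begin{definition}[Online Capped Allocation]\label{def:model}
A measure space $(\Omega,\mu)$ of resources and the number $n=|R|$ are given in advance. On arrival, vertex $v$ reveals a finite nonempty list of \emph{options}, each a nonnegative integrable function on $\Omega$. Let $A_v$ be their convex hull. The algorithm irrevocably picks $p_v\in A_v$, and its final value is
\[
\alg=\int_\Omega\min\Big\{1,\sum_{v\in R}p_v\Big\}\dd\mu .
\]
The maximum of this expression over all choices is $\opt$.
\end{definition}

An algorithm is $\Gamma$-competitive if $\E[\alg]\ge\Gamma\cdot\opt$ on every instance. The expectation is over the arrival order and the algorithm's randomness.

\subsection{Special Cases}

In each case below, a vertex has one option per incident edge, together with the zero function.

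\subparagraph*{AdWords.} Take $\Omega=L$ and $\mu(\{u\})=B_u$. The option of edge $(u,v)$ equals $w_{uv}/B_u$ at $u$ and zero elsewhere.

\subparagraph*{Display Ads.} We use the standard decomposition into weight levels~\cite{DHKMY,FHTZ}. Take $\Omega=L\times(0,\infty)$, where $\{u\}\times(0,\infty)$ carries $c_u$ times Lebesgue measure. The option of edge $(u,v)$ equals $1/c_u$ on $\{u\}\times(0,w_{uv}]$ and zero elsewhere. Then $u$ contributes
\[
\int_0^\infty\min\Big\{c_u,\sum_{v:\,w_{uv}\ge\theta}x_{uv}\Big\}\dd\theta,
\]
which is the weight of its heaviest $c_u$ units.

\subparagraph*{Batches.} A batch is treated as a single vertex, whose options are the sums of one option from each member. Their convex hull is the Minkowski sum of the members' sets $A_v$. Hence a decision for the batch is exactly a fractional allocation of its members.

\subsection{Minimax Theorem}

We use the following special case of a theorem of Fan.

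\begin{lemma}[\cite{Fan}]\label{lem:minimax}
Let $P$ be a nonempty compact convex subset of a finite-dimensional real vector space, and let $Q$ be a nonempty convex subset of any real vector space. Suppose that $F:P\times Q\to\mathbb R$ is continuous and concave in its first argument and affine in its second. Then
\[
\max_{p\in P}\inf_{s\in Q}F(p,s)=\inf_{s\in Q}\max_{p\in P}F(p,s).
\]
\end{lemma}

\section{Random Arrivals}

In this section we prove Theorem~\ref{thm:main}. We begin with a single resource. Let $c=5/24$ and define
\[
h(x)=\begin{cases}
1+c-e^{x+c-1}&0\le x\le1-c,\\
1-x&1-c\le x\le1,\\
0&x\ge1.
\end{cases}
\]
A resource with load $x$ and future demand $q\in[0,1]$ has potential
\[
H_q(x)=\min\{1,x\}+q\cdot h(x).
\]
This function is continuous, and its derivative in $x$ is
\begin{equation}\label{eq:derivative}
1-q\cdot\min\{1,e^{x+c-1}\}\quad\text{for }x<1,\qquad\qquad 0\quad\text{for }x>1.
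\end{equation}
Hence $H_q$ is concave, non-decreasing and $1$-Lipschitz. We write
\[
G(x,p,q)=H_q(x+p)-H_q(x)
\]
for the gain in potential from an additional load $p$. It is affine in $q$.

Suppose that the algorithm and the optimum both assign an amount $y$ of the current vertex to the resource. The load rises by $y$, and the future demand falls from $q+y$ to $q$. The potential therefore changes by $G(x,y,q)-y\,h(x)$. The next lemma bounds this change. In it, $\ell$ stands for the total amount that the optimum assigns to the resource from all arrived vertices. Let
\[
\zeta(\lambda)=\frac\lambda2+\frac{\lambda^2}3+\frac{\lambda^3}8,
\qquad
\phi(\lambda)=c-0.453\cdot\zeta(\lambda).
\]

\begin{lemma}\label{lem:resource}
Let $x\ge0$, $q\ge0$ and $0<y\le\ell\le1-q$. Then
\[
G(x,y,q)-y\,h(x)\ \ge\ -y\cdot\max\Big\{0,\ \phi\Big(\frac{\ell}{\ell+q}\Big)\Big\}.
\]
\end{lemma}

Its proof is in Section~\ref{sec:resource}. The minimax theorem requires a bound that is linear in $\ell$ and $q$. The following analytic fact, proved in Appendix~\ref{app:fact}, supplies one for each time $t$.

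\begin{restatable}{lemma}{lemfact}\label{lem:fact}
There are functions $\kappa,\nu:(0,1]\to[0,\infty)$ such that
\begin{equation}\label{eq:line}
\kappa(t)+\nu(t)\Big(\frac1\lambda-1\Big)\ge\max\{0,\phi(\lambda)\}\qquad\forall\, t,\lambda\in(0,1].
\end{equation}
Moreover, $\chi(t)=\kappa(t)+\nu(t)(1/t-1)$ is non-increasing, and $h(0)-\int_0^1\chi(t)\dd t>0.674$.
\end{restatable}

For $\lambda=\ell/(\ell+q)$ we have $1/\lambda-1=q/\ell$. So, under the hypotheses of Lemma~\ref{lem:resource},
\begin{equation}\label{eq:combined}
G(x,y,q)-y\,h(x)\ \ge\ -\frac y\ell\,\big(\kappa(t)\,\ell+\nu(t)\,q\big)\qquad\forall\, t\in(0,1].
\end{equation}

\subsection{The Algorithm}

We need names for the vertices that carry no information about their order. The algorithm draws a uniformly random permutation of $\{1,\dots,n\}$ and names the $k$-th arrival by its $k$-th entry. The resulting naming of $R$ is independent of the arrival order, and we condition on it from now on. A set $S$ of vertices is understood to include their names and options, but not their arrival times.

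For every nonempty sequence $\sigma$ of distinct vertices, let $v(\sigma)$ be its last vertex. We shall define a decision $\hat p^{\,\sigma}\in A_{v(\sigma)}$, by induction on the length of $\sigma$. Let $X^\sigma$ be the sum of the decisions for the nonempty proper prefixes of $\sigma$. This is the load just before $v(\sigma)$ is served.

Fix a set $S$ of size $k\le n$, and let $\Pi(S)$ be the set of its orderings. By induction, $X^\sigma$ is defined for all $\sigma\in\Pi(S)$. We define all $k!$ decisions for $S$ together, through the following game.
\begin{itemize}
\item A \emph{policy} is a tuple $p=(p^\sigma)_{\sigma\in\Pi(S)}$ with $p^\sigma\in A_{v(\sigma)}$.
\item A \emph{scenario} is a tuple $s=((z_v,y_v)_{v\in S},q)$ of integrable functions with
\[
z_v\in A_v,\qquad 0\le y_v\le z_v,\qquad q\ge0,\qquad q+\sum_{v\in S}y_v\le1.
\]
Here $z_v$ is the proposed optimal decision for $v$, and $y_v$ is the part of it that counts towards the objective. We write $\ell=\sum_{v\in S}y_v$.
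\item With $t=k/n$ and $\sigma$ uniform in $\Pi(S)$, the \emph{payoff} is
\begin{equation}\label{eq:payoff}
F_S(p,s)=\E_\sigma\int\Big(G(X^\sigma,p^\sigma,q)-y_{v(\sigma)}\,h(X^\sigma)\Big)\dd\mu
+\frac1k\int\big(\kappa(t)\,\ell+\nu(t)\,q\big)\dd\mu .
\end{equation}
\end{itemize}
The integrals are finite, because $0\le G(x,p,q)\le p$ and $0\le h\le1$.

\begin{lemma}\label{lem:game}
There is a policy $p$ such that $F_S(p,s)\ge0$ for every scenario $s$.
\end{lemma}

\begin{proof}
The policies form a polytope, and the scenarios form a nonempty convex set. The payoff is concave and continuous in $p$, since $H_q$ is concave and $1$-Lipschitz. It is affine in $s$. By Lemma~\ref{lem:minimax}, it is enough to find a policy with nonnegative payoff for each fixed scenario.

Given $s$, choose $p^\sigma=z_{v(\sigma)}$. We compare the two integrands of \eqref{eq:payoff} at a fixed resource. If $\ell=0$ there, then all $y_v$ vanish and both integrands are nonnegative. Otherwise, the monotonicity of $H_q$ and \eqref{eq:combined} give, for every $\sigma$ with last vertex $v$,
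\[
G(X^\sigma,z_v,q)-y_v\,h(X^\sigma)\ \ge\ G(X^\sigma,y_v,q)-y_v\,h(X^\sigma)\ \ge\ -\frac{y_v}{\ell}\big(\kappa(t)\,\ell+\nu(t)\,q\big).
\]
The last step is trivial when $y_v=0$. Since $v(\sigma)$ is uniform in $S$, we have $\E_\sigma[y_{v(\sigma)}]=\ell/k$. The right side thus has expectation $-(\kappa(t)\ell+\nu(t)q)/k$, which cancels the second term of \eqref{eq:payoff}.
\end{proof}

\begin{definition}[The Algorithm]
For each set $S$, fix a policy $(\hat p^{\,\sigma})_{\sigma\in\Pi(S)}$ as in Lemma~\ref{lem:game}, by a rule that depends only on $S$ and on the data given in advance. When the arrivals so far form the sequence $\sigma$, choose $\hat p^{\,\sigma}$ for the current vertex.
\end{definition}

The game for $S$ involves only the vertices in $S$, so the algorithm is online.

\subparagraph*{Remark.}
For AdWords, the scenarios form a polytope, and we may take the policy from a saddle point. Let $q^*$ be the future demand at that saddle point. Each decision then maximizes $\sum_uB_uH_{q^*_u}(X_u+p_u)$. By \eqref{eq:derivative}, this is water-filling in which the bid of an advertiser $u$ with load $x<1$ is multiplied by $1-q^*_u\min\{1,e^{x+c-1}\}$. Display Ads is similar, after merging the levels between consecutive observed weights.

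\medskip
We can now prove the main theorem.

\thmmain*

\begin{proof}
Let $(z_v)_{v\in R}$ be an optimal offline solution. Put $Z=\sum_{v\in R}z_v$ and $y_v=z_v/\max\{1,Z\}$. Then
\[
0\le y_v\le z_v,\qquad \sum_{v\in R}y_v=\min\{1,Z\}\le1,\qquad \sum_{v\in R}\int y_v\dd\mu=\opt .
\]
For $S\subseteq R$, let $\ell_S=\sum_{v\in S}y_v$ and $q_S=\sum_{v\notin S}y_v$. The tuple $((z_v,y_v)_{v\in S},q_S)$ is a scenario for $S$, and it does not depend on the order of $S$.

Let $v_k$ be the $k$-th arrival, let $p_k$ be the decision for it, and let $S_k=\{v_1,\dots,v_k\}$ and $X_k=p_1+\dots+p_k$. Define
\[
\Phi_k=\int H_{q_{S_k}}(X_k)\dd\mu .
\]
Thus $\Phi_0=h(0)\cdot\opt$ and $\Phi_n=\alg$. Since $q_{S_{k-1}}=q_{S_k}+y_{v_k}$,
\[
\Phi_k-\Phi_{k-1}=\int\Big(G(X_{k-1},p_k,q_{S_k})-y_{v_k}\,h(X_{k-1})\Big)\dd\mu .
\]

Condition on $S_k=S$. The sequence $\sigma=(v_1,\dots,v_k)$ is then uniform in $\Pi(S)$, and we have $X_{k-1}=X^\sigma$ and $p_k=\hat p^{\,\sigma}$. With $t=k/n$, Lemma~\ref{lem:game} gives
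\[
\E[\Phi_k-\Phi_{k-1}\mid S_k=S]\ \ge\ -\frac1k\int\big(\kappa(t)\,\ell_S+\nu(t)\,q_S\big)\dd\mu .
\]
Each vertex lies in $S_k$ with probability $t$. Hence $\E\int\ell_{S_k}\dd\mu=t\cdot\opt$ and $\E\int q_{S_k}\dd\mu=(1-t)\cdot\opt$, and so
\[
\E[\Phi_k-\Phi_{k-1}]\ \ge\ -\frac{t\,\kappa(t)+(1-t)\,\nu(t)}{k}\cdot\opt\ =\ -\frac{\chi(k/n)}{n}\cdot\opt .
\]
We sum over $k$ and apply Lemma~\ref{lem:fact}. As $\chi$ is non-increasing,
\[
\E[\alg]\ \ge\ \Big(h(0)-\frac1n\sum_{k=1}^n\chi(k/n)\Big)\opt\ \ge\ \Big(h(0)-\int_0^1\chi(t)\dd t\Big)\opt\ \ge\ 0.674\cdot\opt .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:resource}}\label{sec:resource}

Write $D=G(x,y,q)-y\,h(x)$ and $\lambda=\ell/(\ell+q)$. Since $\ell+q\le1$, we have
\[
y\le\ell\le\lambda\le1\qquad\text{and}\qquad q\le\frac{q}{\ell+q}=1-\lambda .
\]
There are three cases.

\subparagraph*{Case 1. ($x+y\ge1$)}
If $x\ge1$, then $D=0$. Otherwise, $G(x,y,q)=1-x-q\,h(x)$. The inequality $e^a\ge1+a$ shows that $h(x)\le1-x$. Together with $q+y\le1$, it gives
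\[
D=1-x-(q+y)\,h(x)\ \ge\ 1-x-h(x)\ \ge\ 0 .
\]

\subparagraph*{Case 2. ($x+y<1$ and $x\ge1-c$)}
Here $G(x,y,q)=y(1-q)$ and $h(x)\le c$. Since $\zeta(\lambda)\le\lambda$ on $[0,1]$,
\[
D/y\ \ge\ 1-q-c\ \ge\ \lambda-c\ \ge\ -\phi(\lambda).
\]

\subparagraph*{Case 3. ($x+y<1$ and $x<1-c$)}
Let $b=e^{x+c-1}$, so that $h(x)=1+c-b$ and $b\ge e^{-19/24}>0.453$. We have $-h'(a)\le e^{a+c-1}$ for all $a\in[0,1)$, and therefore $h(x)-h(x+y)\le b\,(e^y-1)$. The function $(e^y-1)/y$ is increasing, so
\[
\frac Dy\ \ge\ 1-q\,b\,\frac{e^y-1}{y}-(1+c-b)\ \ge\ -c+b\Big(1-(1-\lambda)\frac{e^\lambda-1}{\lambda}\Big).
\]
Expanding the exponential,
\[
1-(1-\lambda)\frac{e^\lambda-1}{\lambda}=\sum_{j\ge1}\frac{j}{(j+1)!}\,\lambda^j\ \ge\ \zeta(\lambda).
\]
Hence $D/y\ge-c+0.453\cdot\zeta(\lambda)=-\phi(\lambda)$. \qed

\section{Random Batches}

When bids are small, independent rounding loses little, however large the batches are.

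\thmbatch*

\begin{proof}
Treat each batch as one vertex and run the algorithm of Theorem~\ref{thm:main}. Its decision specifies amounts $x_{uv}$ for each member $v$ of the batch. Independently for each $v$, assign $v$ to $u$ with probability $x_{uv}$. The outcomes are not passed back to the fractional algorithm.

Condition on the whole fractional run and fix a resource. Its integral load $W$ is a sum of independent variables with values in $[0,\gamma]$, and its mean $m$ is the fractional load. We claim that
\begin{equation}\label{eq:round}
\E[\min\{1,W\}]\ \ge\ (1-\sqrt\gamma/2)\cdot\min\{1,m\}.
\end{equation}
If $m>1$, we can replace $W$ by $W/m$, so assume that $m\le1$. The variance of $W$ is at most $\gamma m$. Thus
\[
\E|W-1|\ \le\ \sqrt{\gamma m+(1-m)^2}\ \le\ 1-m+m\sqrt\gamma,
\]
where the second step holds because the squares of its two sides differ by $m(1-m)(2\sqrt\gamma-\gamma)\ge0$. Now \eqref{eq:round} follows from $\min\{1,W\}=(1+W-|W-1|)/2$.

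Integrating \eqref{eq:round} over the resources shows that rounding keeps a $1-\sqrt\gamma/2$ fraction of the fractional value in expectation. The fractional optimum is at least the integral one, so Theorem~\ref{thm:main} completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:fact}}\label{app:fact}

\lemfact*

\begin{proof}
For $t\in(0,1]$, let $\tau=\min\{t,2/5\}$ and set
\[
\nu(t)=0.453\cdot\tau^2\zeta'(\tau),\qquad
\kappa(t)=c-0.453\cdot\big(\zeta(\tau)+\tau(1-\tau)\zeta'(\tau)\big).
\]

Clearly $\nu\ge0$. The expression $\zeta(\tau)+\tau(1-\tau)\zeta'(\tau)$ is increasing on $[0,2/5]$, because each of its factors is nonnegative and increasing there. We have $\zeta(2/5)=98/375$ and $\zeta'(2/5)=62/75$. Therefore
\[
\kappa(t)\ \ge\ \kappa(2/5)=\frac5{24}-0.453\cdot\frac{862}{1875}\in(0,10^{-4}),
\qquad
\nu(2/5)=0.453\cdot\frac{248}{1875}<0.06 .
\]
In particular, the left side of \eqref{eq:line} is nonnegative.

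The function $r\mapsto\phi(1/r)$ is concave for $r>0$, since each $r^{-j}$ is convex. Its tangent at $r=1/\tau$ is the line $r\mapsto\kappa(t)+\nu(t)(r-1)$. Evaluating this tangent at $r=1/\lambda$ proves \eqref{eq:line}.

By the same tangency, $\chi(t)=\phi(t)$ for $t\le2/5$. For $t\ge2/5$, we have $\chi(t)=\kappa(2/5)+\nu(2/5)(1/t-1)$. Both pieces decrease and they agree at $2/5$, so $\chi$ is non-increasing.

Finally, $\int_0^{2/5}\zeta(t)\dd t=\frac1{25}+\frac8{1125}+\frac1{1250}>0.0479$ and $\ln(5/2)-3/5<0.3163$. It follows that
\[
\int_0^1\chi(t)\dd t\ <\ \frac1{12}-0.453\cdot0.0479+0.6\cdot10^{-4}+0.06\cdot0.3163\ <\ 0.0807 .
\]
Since $0.4530<e^{-19/24}<0.4531$, we have $h(0)=\frac{29}{24}-e^{-19/24}>0.7552$. The difference is larger than $0.674$.
\end{proof}

\end{document}
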